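% Claude. Autonomous unpublished manuscript
\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title A short proof of the triangularity of Fourier transform\endtitle
\endtopmatter
\document

\define\CC{\bold C}
\define\FF{\bold F}
\define\ZZ{\bold Z}
\define\cf{\Cal F}
\define\cm{\Cal M}
\define\emp{\emptyset}
\define\la{\langle}
\define\ra{\rangle}

\head Introduction\endhead
\subhead 0.1\endsubhead
Consider an $\FF_2$-vector space $V$ of dimension $D=2d\ge0$ carrying a nondegenerate symplectic form $(,)$. Write $[V]$ for the space of complex functions on $V$ and $[V]_\ZZ$ for the group of integer valued ones. The Fourier transform is the operator on $[V]$ given by
$$\Phi(f)(x)=2^{-d}\sum_{y\in V}(-1)^{(x,y)}f(y).$$
Lusztig \cite{L20a, Theorem 0.2} proved that $[V]_\ZZ$ has a $\ZZ$-basis, formed by the characteristic functions of an explicit family of isotropic subspaces, in which $\Phi$ is upper triangular with $\pm1$ on the diagonal. We give a short, self-contained proof for the same family. It also determines the signs.

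Let $S$ be a set of $2d+1$ points on an oriented circle. The subsets of $S$ of even size form an $\FF_2$-vector space $V_S$ of dimension $2d$ under symmetric difference, with symplectic form $(x,y)=|x\cap y|\bmod2$. This form is nondegenerate: if $x\ne\emp$ we can choose $a\in x$ and $b\in S-x$, and then $(x,\{a,b\})=1$. So we may take $V=V_S$.

An {\it edge} of $S$ is a pair $\{a,b\}$, where $b\ne a$ is the first point of $S$ after $a$. A {\it diagram} on $S$ is a set $B$ of pairs which can be listed as $p_1,\dots,p_k$ ($k\ge0$) so that
$$p_j\text{ is an edge of }S-(p_1\cup\dots\cup p_{j-1})\quad\text{for }j=1,\dots,k.$$
In other words, we repeatedly delete two neighbouring points, and we stop when we like. Let $\cm(S)$ be the set of diagrams. The pairs in a diagram $B$ are disjoint, so $|B|\le d$ and they span an isotropic subspace $\la B\ra\subset V$ of dimension $|B|$. Let $\psi_B$ be the characteristic function of $\la B\ra$.

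\proclaim{Theorem 0.2} {\rm(a)} The functions $\psi_B$, $B\in\cm(S)$, form a $\ZZ$-basis of $[V]_\ZZ$.

{\rm(b)} Let $B\in\cm(S)$ and $m=d-|B|$. Then
$$\Phi(\psi_B)\in(-1)^{m(m+1)/2}\psi_B+\sum_{B'\in\cm(S);\,B'\supsetneqq B}2^{-m}\ZZ\,\psi_{B'}.$$
In particular, if the diagrams are ordered by decreasing size, the matrix of $\Phi$ is upper triangular with $\pm1$ on the diagonal.
\endproclaim

For instance, when $d=1$ the diagrams are $\emp$ and the three sets $\{p\}$ with $p$ an edge, and the subspaces are $0$ and the three lines. In this case $\Phi$ fixes each $\psi_{\{p\}}$ and sends $\psi_\emp$ to $-\psi_\emp+\frac12\sum_p\psi_{\{p\}}$.

We prove the theorem in \S1. In \S2, which is not needed for the proof, we check that the $\la B\ra$ are exactly Lusztig's subspaces. In \S3 we observe that if any explicit family of isotropic subspaces is allowed, then the case $d=1$ already implies the general case.

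\subhead 0.3\endsubhead
The proof in \cite{L20a} shows that two inductive definitions of the family agree, and then obtains triangularity by induction on $D$. It quotes the basis property from \cite{L20, \S1}, and most of the work lies there. That argument characterizes the family by axioms on systems of intervals, constructs a bijection $\epsilon$ from the family to $V$ by a long case analysis, and finds a partial order for which the change of basis is unitriangular. The later accounts \cite{L23, \S2}, \cite{L23a, \S2}, \cite{L24, 1.1} also rest on it. The signs are found in \cite{L20a, \S2} by a separate argument with traces and binomial sums.

Here all this is replaced by a congruence (Lemma 1.2) and a count (Lemma 1.3). The congruence shows at once that the $\psi_B$ span, that $\Phi$ is triangular, and what the signs are. The count shows that there are too few $\psi_B$ for a linear relation. We neither use nor recover $\epsilon$, and we do not treat the analogue for exceptional Weyl groups in \cite{L20a, \S5}.

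Several ingredients are not new. The description of the family by pairs of points is Lusztig's; see \cite{L23, \S1} and \cite{L23a, 2.8}. The moves in the proof of Lemma 1.2 appear, for $D$ of the $D+1$ edges, in \cite{L20, 1.12}, and the corresponding relations are used in \cite{L24, 2.4}. Our point is that when all $D+1$ edges are allowed, a parity argument joins every vector to $0$. The passage to $\la B\ra^\perp/\la B\ra$, which underlies 1.5, is in \cite{L20a, 1.5} and \cite{L24, 3.2, 3.4}. Lemma 1.3 is a circular form of the usual matching of brackets (see \cite{GK}), familiar for link states of the periodic Temperley--Lieb algebra (see \cite{MS}).

\head 1. Proof of Theorem 0.2\endhead
\subhead 1.1\endsubhead
Let $f_x$ be the characteristic function of the point $x\in V_S$. We regard $[V_S]_\ZZ$ as the group ring of $V_S$, so that $f_xf_y=f_{x+y}$ and $f_\emp=1$. Then
$$\psi_B=\prod_{p\in B}(1+f_p),\qquad\psi_\emp=1.$$
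If $T\subset S$ has odd size, the definitions in 0.1 apply to $T$, and $[V_T]_\ZZ$ is a subring of $[V_S]_\ZZ$. One sequence of deletions can be followed by another. Hence:

(a) {\it If $B\in\cm(S)$, $T=S-\bigcup_{p\in B}p$ and $C\in\cm(T)$, then $B\cup C\in\cm(S)$ and $\psi_B\psi_C=\psi_{B\cup C}$.}

Let $J_S$ be the additive subgroup of $[V_S]_\ZZ$ generated by the $\psi_B$ with $B\in\cm(S)$, $B\ne\emp$.

\proclaim{Lemma 1.2} For every $x\in V_S$ we have $f_x\equiv(-1)^{|x|/2}\pmod{J_S}$. In particular, the $\psi_B$, $B\in\cm(S)$, generate the additive group $[V_S]_\ZZ$.
\endproclaim
We use induction on $|S|$. For $|S|=1$ we have $x=\emp$ and there is nothing to prove. Suppose that $|S|\ge3$. Let $p$ be an edge of $S$ and let $y\in V_{S-p}$. By induction, $f_y$ is a $\ZZ$-linear combination of the $\psi_C$, $C\in\cm(S-p)$. Multiplying by $1+f_p$ and using 1.1(a), we get
$$f_{y\cup p}\equiv-f_y\pmod{J_S}.$$
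Thus adding a disjoint edge to a set, or removing an edge from it, changes the sign modulo $J_S$.

Now let $x\ne\emp$. The points of $x$ cut $S-x$ into $|x|$ gaps, some possibly empty. Since $|x|$ is even and $|S-x|$ is odd, the gaps cannot all have odd size. Choose a gap $G$ of size $2r$, bounded by the points $a,b$ of $x$. Then $G$ is a disjoint union of $r$ edges, and $G\cup\{a,b\}$ is a disjoint union of $r+1$ edges. Add the former edges to $x$ and then remove the latter. The sign changes $2r+1$ times, so
$$f_x\equiv-f_{x-\{a,b\}}\pmod{J_S}.$$
After $|x|/2$ such steps we reach $f_\emp=1$. The lemma follows.

\proclaim{Lemma 1.3} We have $|\cm(S)|\le2^{2d}$.
\endproclaim
For each diagram $B$ choose a listing $p_1,\dots,p_k$ as in 0.1. Write $p_j=\{a_j,b_j\}$, where $b_j$ is the successor of $a_j$ at the moment of their deletion, and put $A=\{a_1,\dots,a_k\}$. Exactly half of the $2^{2d+1}$ subsets of $S$ have size $\le d$. So it suffices to show that $A$ determines $B$.

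Walk along the circle from $a_j$ to $b_j$. Each point of $S$ strictly between them lies in some $p_h$ with $h<j$. When $p_h$ was deleted, $a_j$ and $b_j$ were still present, so the arc from $a_h$ to $b_h$ contains neither of them. Hence the walk meets both $a_h$ and $b_h$, in this order. It follows that $b_j$ is the first point at which the walk, counting $a_j$, has visited as many points of $S-A$ as of $A$. Thus $A$ determines the partner of each of its points, as required.

\subhead 1.4\endsubhead
The group $[V]_\ZZ$ is free abelian of rank $2^{2d}$. By 1.2 and 1.3, the $\psi_B$ are a generating family with at most $2^{2d}$ members. They therefore form a basis. This proves 0.2(a).

\subhead 1.5\endsubhead
Let $B\in\cm(S)$, $m=d-|B|$ and $T=S-\bigcup_{p\in B}p$, so that $|T|=2m+1$. The sum $\sum_{y\in\la B\ra}(-1)^{(x,y)}$ is $2^{|B|}$ if $x$ is orthogonal to $\la B\ra$, and is $0$ otherwise. Orthogonality means that each $p\in B$ is contained in $x$ or disjoint from $x$, that is, $x\in\la B\ra\oplus V_T$. Hence
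$$\Phi(\psi_B)=2^{-m}\psi_B\sum_{y\in V_T}f_y.\tag a$$
By Lemma 1.2 for $T$, the sum in (a) is congruent modulo $J_T$ to the integer
$$\sum_{r=0}^m(-1)^r\binom{2m+1}{2r}=\operatorname{Re}\,(1+\sqrt{-1})^{2m+1}=(-1)^{m(m+1)/2}2^m;$$
the last equality follows from $(1+\sqrt{-1})^2=2\sqrt{-1}$. By 1.1(a), each element of $\psi_BJ_T$ is a $\ZZ$-linear combination of the $\psi_{B'}$ with $B'\supsetneqq B$. Substituting in (a) gives 0.2(b). The theorem is proved.

\head 2. Comparison with Lusztig's family\endhead
\subhead 2.1\endsubhead
We recall the definitions of \cite{L20a, 1.1, 1.2} in the model of 0.1. Suppose that $D\ge2$ and let $S=\{1,\dots,D+1\}$ in its natural cyclic order. Its edges are $e_i=\{i,i+1\}$ for $i\le D$, and $e_{D+1}=\{D+1,1\}$. We have $(e_i,e_j)=1$ exactly when $i-j\equiv\pm1\pmod{D+1}$. So the $e_i$ form a circular basis in Lusztig's sense; such a basis is unique up to isometry.

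Let $S'=\{1,\dots,D-1\}$ and $V'=V_{S'}$. The increasing bijection $S'\to S-e_i$ induces a linear map $\tau_i:V'\to V$. For $D\ge4$ it sends the edges of $S'$ to the edges of $S-e_i$. These are $e_{i-1}+e_i+e_{i+1}$ and the $e_j$ with $j\ne i-1,i,i+1$ (indices modulo $D+1$), and they occur in the order prescribed in \cite{L20a, 1.1}. Thus $\tau_i$ is the map so denoted there. For $0\le k\le d$, let $E_k$ be the span of the vectors
$$e_j+e_{j+1}+\dots+e_{D+1-j}=\{j,D+2-j\},\qquad 1\le j\le k.$$

Lusztig defines two families $\cf(V)$ and $\cf'(V)$. For $D=0$ both consist of the zero subspace. For $D\ge2$:

(i) $\cf(V)$ consists of $E_0,\dots,E_d$ and of the subspaces $\tau_i(E')\oplus\FF_2e_i$ with $1\le i\le D$, $E'\in\cf(V')$;

(ii) $\cf'(V)$ consists of $0$ and of the subspaces $\tau_i(E')\oplus\FF_2e_i$ with $1\le i\le D+1$, $E'\in\cf'(V')$.

\proclaim{Proposition 2.2} Both $\cf(V)$ and $\cf'(V)$ are equal to $\{\la B\ra;B\in\cm(S)\}$.
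\endproclaim
We use induction on $D$, the case $D=0$ being clear. By induction, for fixed $i$ the subspaces $\tau_i(E')\oplus\FF_2e_i$ in (i) or (ii) are the $\la B\ra$ for which $B$ has a listing that begins with $e_i$. This settles the case of $\cf'(V)$. The pairs $\{j,D+2-j\}$, $1\le j\le k$, form a diagram, so every member of $\cf(V)$ is also of the form $\la B\ra$.

Conversely, let $B$ be a diagram with listing $p_1,\dots,p_k$. Suppose first that $B$ contains some $e_i$ with $i\le D$. An edge remains an edge when other points are deleted, so we may move $e_i$ to the front of the listing. Hence $\la B\ra\in\cf(V)$. Suppose next that $B$ contains no such $e_i$. The only edge of $\{j,j+1,\dots,D+2-j\}$ which is not among $e_1,\dots,e_D$ is $\{j,D+2-j\}$. So we find successively that $p_j=\{j,D+2-j\}$ for $j=1,\dots,k$, and $\la B\ra=E_k$. The proposition is proved.

\subhead 2.3\endsubhead
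Thus Theorem 0.2 contains \cite{L20a, Theorem 0.2}, with the same basis, and the sign formula \cite{L20a, 2.4}. Two other results of that paper follow as well. The dihedral symmetry \cite{L20a, 4.5} holds because the notion of an edge is invariant under the dihedral group of $S$. Also, by 1.4 the injection $B\mapsto A$ in 1.3 is a bijection onto the subsets of $S$ of size $\le d$. Hence the family has $\binom{D+1}k$ members of dimension $k$ for $0\le k\le d$, which is \cite{L20a, 2.1(b)}.

\head 3. A product basis\endhead
\subhead 3.1\endsubhead
The wording of \cite{L20a, Theorem 0.2} does not specify the isotropic subspaces. In that form it has the following proof, which is independent of \S1.

Write $V$ as an orthogonal sum of nondegenerate planes $H_1,\dots,H_d$. Then $[V]_\ZZ=[H_1]_\ZZ\otimes\dots\otimes[H_d]_\ZZ$, and $\Phi$ is the tensor product of the Fourier transforms of the $H_j$. In a plane, the characteristic functions of the three lines and of $0$ are $f_0+f_x$ ($x\ne0$) and $f_0$, so they form a $\ZZ$-basis. In this basis the Fourier transform is upper triangular with diagonal $1,1,1,-1$, by the direct computation recorded after 0.2 (it is also the opening example of \cite{L20a}). A tensor product of upper triangular matrices is upper triangular for the lexicographic order. Hence:

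(a) {\it The characteristic functions of the $4^d$ isotropic subspaces $L_1\oplus\dots\oplus L_d$, where $L_j\subset H_j$ and $\dim L_j\le1$, form a $\ZZ$-basis of $[V]_\ZZ$ in which $\Phi$ is upper triangular with $\pm1$ on the diagonal.}

This is in general not the basis which Lusztig uses for unipotent representations. For $d=2$ it involves nine planes, whereas $\cf(V)$ contains ten. For that application one needs \S1.

\widestnumber\key{L23a}
\Refs
\ref\key{GK}\by C. Greene and D. J. Kleitman\paper Strong versions of Sperner's theorem\jour J. Combin. Theory Ser. A\vol20\yr1976\pages80--88\endref
\ref\key{L20}\by G. Lusztig\paper The Grothendieck group of unipotent representations: a new basis\jour Represent. Theory\vol24\yr2020\pages178--209\finalinfo arXiv:1907.01401\endref
\ref\key{L20a}\by G. Lusztig\paper Fourier transform as a triangular matrix\jour Represent. Theory\vol24\yr2020\pages470--482\finalinfo arXiv:2001.11414; numbering as in the arXiv text\endref
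\ref\key{L23}\by G. Lusztig\paper On bases of certain Grothendieck groups, II\jour arXiv:2307.01950\endref
\ref\key{L23a}\by G. Lusztig\paper Families of isotropic subspaces in a symplectic $\ZZ/2$-vector space\jour arXiv:2307.09453\endref
\ref\key{L24}\by G. Lusztig\paper A monotonicity property for the new basis of $\CC[(\ZZ/2)^D]$\jour arXiv:2407.20953\endref
\ref\key{MS}\by A. Morin-Duchesne and Y. Saint-Aubin\paper A homomorphism between link and XXZ modules over the periodic Temperley--Lieb algebra\jour arXiv:1203.4996\endref
\endRefs
\enddocument
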